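\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{set-up}[equation]{Set-up}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}

\title{\large\textbf{The Tate Conjecture for Varieties of $\Kn$-type\\ of Picard Number One over Finite Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
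\maketitle

\begin{abstract}
Let $X$ be a variety of $\Kn$-type over a finite field of characteristic $p>n+1$, with geometric Picard number one. We prove the Tate conjecture in codimension at most $10$ for all powers of $X$, and hence in every codimension for $X$ when $\dim X\le 20$. We prove it in every codimension for all powers when the height of $X$ is odd, or when $p$ splits in a quadratic field determined by the degree. In the remaining case we reduce the conjecture to a space of classes of dimension at most two.
\end{abstract}

\section{Introduction}

The Tate conjecture for squares of K3 surfaces over finite fields was proved by Ito--Ito--Koshikawa \cite{IIK}, and Yang \cite{Y1} gave a second proof for $p\ge5$. This note treats cycles of higher codimension on the higher dimensional analogues of K3 surfaces.

Let $n\ge2$, let $p>n+1$ be a prime, and put $k=\bar{\IF}_p$. Following \cite{Y2}, a smooth projective variety $X$ over $\IF_q\subset k$ is \textbf{of $\Kn$-type} if $X_k$ lifts, together with a primitive polarization, to a variety of $\Kn$-type in characteristic zero with the same Hodge numbers. Then $\dim X=2n$, $b_2(X)=23$, and the second cohomology carries the Beauville--Bogomolov form $b$. The \textbf{height} of a non-supersingular $X$ is the integer $h$ for which $1-1/h$ is the smallest slope of $\HH^2_\cris$.

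Fix a prime $\ell\ne p$ and let $F$ be the geometric Frobenius. For a smooth projective $Z$ over $\IF_q$, call a class in $\HH^{2i}(Z_k,\IQ_\ell(i))$ \textbf{algebraic} if it is a $\IQ_\ell$-combination of classes of cycles on $Z_k$. By the \textbf{Tate conjecture in codimension $i$} we mean that every class fixed by a power of $F$ is algebraic. Averaging then gives the usual statement over each finite extension of $\IF_q$.

\begin{theorem}\label{thm: main}
Let $X$ be of $\Kn$-type over $\IF_q$, with $p>n+1$. Suppose that $\NS(X_k)=\IZ\xi$, and write $b(\xi,\xi)=2d$. Then for every $\ell\neq p$:
\begin{enumerate}[label=\upshape(\alph*)]
\item The Tate conjecture holds for every power of $X$ for cycles of codimension at most $10$ or of dimension at most $10$. In particular, it holds for $X$ in every codimension if $\dim X\le20$.
\item If $p$ splits in $\IQ(\sqrt{-(n-1)d})$, or if the height of $X$ is odd, then it holds for every power of $X$ in every codimension.
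\end{enumerate}
\end{theorem}

The splitting condition in (b) depends only on $n$, $d$ and $p$. For fourfolds with $2d=2$ or $22$, the degrees of double EPW sextics and of Debarre--Voisin varieties, it says that $p\equiv1 \pmod 4$ or that $p$ is a nonzero square modulo $11$.

Thm~\ref{thm: main} is the case $\rho=1$ of a more precise statement. Let $\rho$ be the rank of $\NS(X_k)$, and let $T$ be the orthogonal complement of $\NS(X_k)$ in $V:=\HH^2(X_k,\IQ_\ell(1))$. Set
\[
r=(23-\rho)/2,\qquad \delta=-(2n-2)\det\NS(X_k).
\]
Let $\Omega\subset\bigwedge^rT\subset \HH^{2r}(X^r_k,\IQ_\ell(r))$ be the space of alternating tensors fixed by a power of $F$.

\begin{theorem}\label{thm: precise}
Let $X$ be of $\Kn$-type over $\IF_q$, with $p>n+1$. Assume that $r$ is an odd prime, that is, $\rho\in\{1,9,13,17\}$. Then $F$ acts semisimply on the cohomology of every power of $X$, and:
\begin{enumerate}[label=\upshape(\alph*)]
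\item The Tate conjecture holds for every power of $X$ for cycles of codimension less than $r$ or of dimension less than $r$.
\item It holds for every power of $X$ in every codimension if and only if $\Omega$ consists of algebraic classes.
\item The dimension of $\Omega$ is $0$ or $2$. It is $0$ if the height of $X$ is odd or if $\delta$ is a square in $\IQ_p$.
\end{enumerate}
\end{theorem}

By \cite[Thm~2.9]{Tate}, in the codimensions covered by Thm~\ref{thm: main}, homological and numerical equivalence agree and the poles of the zeta function have the predicted orders.

The proof has three steps. First, a twisted sheaf constructed by Markman exhibits the cohomology of $X$ as a quotient of a sum of tensor powers of $V$, through algebraic correspondences (Thm~\ref{thm: generation}). Second, we determine the multiplicative relations among the eigenvalues of $F$ on $T$. When $r$ is prime there is essentially at most one. It comes from a norm to an imaginary quadratic field, and the form $b$ identifies that field as $\IQ(\sqrt\delta)$ (Thm~\ref{thm: relations}).

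Third, we show that the endomorphisms of $T$ commuting with $F$ are algebraic (Thm~\ref{thm: end}). This needs an argument only when $F$ has repeated eigenvalues, which for $\rho=1$ forces $h=11$. In that case we find a $p$-adically open set of endomorphisms, each of which extends to some lifting of $X_k$ over $W=W(k)$. On these liftings we apply Markman's theorem on Hodge isometries.

\begin{remark}
The Tate conjecture for divisors on $X$ is due to Charles \cite{Charles} and Yang \cite{Y2}, and we use it as an input. Fu--Huang--Li \cite{FHL} treat all codimensions when $X$ is supersingular and $p>\dim X$, using liftings which are moduli spaces of twisted sheaves on K3 surfaces. Picard number one is the opposite extreme. There $\dim T=22$, so $T$ is not the transcendental cohomology of any projective K3 surface.

The methods combined here are largely known. Deducing the Tate conjecture for powers from the absence of multiplicative relations goes back, for K3 surfaces, to Zarhin \cite{Zarhin}; see also \cite{YY,Milne,IIK2}. The use of an element of prime order is borrowed from the study of simple abelian varieties of prime dimension \cite{Tankeev,LZ}. The first step is a variant of the argument of Charles--Markman \cite{CM}, and the third adapts the lifting arguments of \cite{IIK,Y1}.
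\end{remark}

\begin{remark}
These results fall short of the Tate conjecture for all varieties of $\Kn$-type. We construct no cycles for $\Omega$ when it is nonzero, and for composite $r$ we treat only ordinary varieties (Rmk~\ref{rmk: ordinary}). We nowhere assume that the Kuga--Satake correspondence is algebraic.
\end{remark}

\section{Correspondences on Varieties of $\Kn$-type}

\subsection{Basic Properties}\label{sec: basic}
We use the following results of \cite{Y2}. The first two are in \S2.1 there.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item For every $\ell\ne p$, the form $b$ on $V$ is $F$-invariant and isometric to $\Lambda_n\otimes\IQ_\ell$, where $\Lambda_n=U^{3}\oplus E_8(-1)^{2}\oplus\langle2-2n\rangle$. So its determinant is $2n-2$ modulo squares. Its restriction to $\NS(X_k)$ is integral and independent of $\ell$.
\item The module $H:=\HH^2_\cris(X_k/W)$, with its Frobenius $\varphi$, is a K3 crystal. In particular, it is torsion-free with Hodge numbers $(1,21,1)$, and it has a perfect pairing $b$ extending the one on $\NS(X_k)$, with $b(\varphi x,\varphi y)=p^2\sigma(b(x,y))$. The submodule $\NS(X_k)\otimes\IZ_p\subset H^{\varphi=p}$ is saturated.
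\item The Tate conjecture holds for $X$ in codimension one.
\end{enumerate}
The form $b$ is nondegenerate on $\NS(X_k)$, by the Hodge index theorem and the Fujiki relation. Hence $V=N\oplus T$ with $N=\NS(X_k)\otimes\IQ_\ell$.

\subsection{Generation by the Second Cohomology}
We regard $V^{\otimes j}$ as a subspace of $\HH^{2j}(X_k^j,\IQ_\ell(j))$. A linear map between such subspaces is called algebraic if it is induced by a $\IQ_\ell$-combination of algebraic correspondences. Let $b^\vee\in V\otimes V$ be the tensor dual to $b$.

\begin{theorem}\label{thm: generation}
The class $b^\vee$ is algebraic. For all $m\geq 1$ and $i\geq 0$, the space $\HH^{2i}(X^m_k,\IQ_\ell(i))$ is spanned by the images of finitely many algebraic maps
\[
V^{\otimes j}\longrightarrow \HH^{2i}(X^m_k,\IQ_\ell(i)),\qquad 0\le j\le i.
\]
\end{theorem}

\begin{proof}
Cycles specialize compatibly with cohomology. So it suffices to prove the analogous statement for the rational cohomology of a complex fiber $Y$ of a projective lifting of $X_k$. The odd cohomology of $Y$ vanishes, so by the K\"unneth formula we may take $m=1$.

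We recall two theorems of Markman. Let $M$ be a smooth projective moduli space of stable sheaves on a K3 surface $S$, with Mukai vector $v$ of square $2n-2$. Let
\[
u=\sum u_i,\qquad u_i\in \HH^*(S,\IQ)\otimes \HH^{2i}(M,\IQ),
\]
be the Mukai vector of a twisted universal sheaf. It is well defined up to the exponential of a class in $\HH^2(M,\IQ)$, and $u_0=v$. Let $\mathscr E$ be the first relative Ext sheaf of the two universal sheaves on $M\times M$. It is a twisted sheaf of rank $2n-2$. Put $\kappa=\ch(\mathscr E)\exp(-c_1(\mathscr E)/(2n-2))$.
\begin{enumerate}[label=\upshape(\roman*)]
\item The ring $\HH^*(M,\IQ)$ is generated by $\HH^2(M,\IQ)$ and the K\"unneth factors of $u$ \cite{MarGen}.
\item For a suitable $M$, there is a parallel transport isomorphism of rings $\HH^*(M,\IQ)\cong \HH^*(Y,\IQ)$ which carries $\kappa$ to an algebraic class on $Y\times Y$ (\cite{MarBB}; see also \cite{CM}).
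\end{enumerate}

The zeroth relative Ext sheaf vanishes, and the second is supported on the diagonal, which has codimension $2n$. So Grothendieck--Riemann--Roch gives, in cohomological degrees less than $4n$,
\[
\kappa=\langle u',u''\rangle,\qquad u'=e^{a'}\sum(-1)^iu_i,\qquad u''=e^{a''}u,
\]
for some $a',a''\in \HH^2(M,\IQ)$. Here the bracket is the Mukai pairing on the factors $\HH^*(S,\IQ)$.

The class $\kappa$ has no term of degree two, so $\langle v,u''_1\rangle=0$. On $v^\perp$, the map $\theta(x)=\langle x,u_1''\rangle$ is, up to sign conventions, Mukai's isometry onto $\HH^2(M,\IQ)$. Let $(x_\alpha)$ and $(x_\alpha^*)$ be dual bases of $v^\perp$, and write $\kappa^{i,j}$ for the component of $\kappa$ in $\HH^{2i}\otimes \HH^{2j}$. Since $2n+2<4n$, we obtain for $1\le i\le n$
\begin{equation}\label{eqn: kappa}
\kappa^{i,0}=\langle u_i',v\rangle,\qquad
\kappa^{i,1}=\sum_\alpha\langle u_i',x_\alpha^*\rangle\otimes\theta(x_\alpha).
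\end{equation}
In particular $\kappa^{1,1}=\pm b^\vee$. As $\HH^*(S,\IQ)=\IQ v\oplus v^\perp$, (i) and (\ref{eqn: kappa}) show that the classes $\kappa^{i,0}$ and the left factors of the $\kappa^{i,1}$, for $1\le i\le n$, generate the cohomology ring in degrees at most $2n$.

Transport these statements to $Y$ by (ii). The classes $\kappa^{i,0}$ and $\kappa^{0,i}$ are restrictions of an algebraic class to fibers of the projections, so they are algebraic. Subtracting $\kappa^{2,0}$ and $\kappa^{0,2}$ from the degree four part of $\kappa$ shows that $b^\vee$ is algebraic.

Let $\xi$ be ample on $Y$, and let $\kappa_{i+1}$ be the part of $\kappa$ of degree $2i+2$. The map
\[
\gamma_i:\HH^2(Y,\IQ)\to \HH^{2i}(Y,\IQ),\qquad y\mapsto \mathrm{pr}_{1*}\bigl(\kappa_{i+1}\cdot\mathrm{pr}_2^*(\xi^{2n-2}y)\bigr)
\]
is algebraic. By hard Lefschetz, its image is the span of the left factors of $\kappa^{i,1}$. Products of the maps $\gamma_i$ and the classes $\kappa^{i,0}$ now give the required maps in degrees at most $2n$. Each factor $\gamma_i$ contributes at least two to the degree, which gives the bound on $j$. In higher degrees, multiply by powers of $\xi$ and use hard Lefschetz again.
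\end{proof}

\section{Relations between Frobenius Eigenvalues}

\begin{set-up}\label{setup}
Assume $T\neq0$. Enlarge $\IF_q$ so that $F$ acts trivially on $N$ and the multiplicative group generated by its eigenvalues on $V$ is torsion-free. Both properties persist under further extensions. By (P3), no eigenvalue of $F$ on $T$ is a root of unity.
\end{set-up}

\subsection{The Characteristic Polynomial}
The following lemma is well known for K3 surfaces (see \cite{Zarhin,YY}), and its proof carries over.

\begin{lemma}\label{lem: charpoly}
The characteristic polynomial of $F$ on $T$ is $Q^e$, where $Q\in\IQ[t]$ is irreducible and independent of $\ell$. If $\pi$ is a root of $Q$, then $E=\IQ(\pi)$ is a CM field and $\bar\pi=\pi^{-1}$. There is exactly one finite place $v$ of $E$ with $v(\pi)<0$. It lies over $p$, and $h=e\,[E_v:\IQ_p]$.
\end{lemma}

\begin{proof}
By the Weil conjectures and \cite{KM}, the characteristic polynomial of $F$ on $V$ has rational coefficients, is independent of $\ell$, and can be computed in crystalline cohomology. Its roots have complex absolute value one and are units away from $p$. By Kronecker's theorem, every irreducible factor which occurs on $T$ has a root in $\bar\IQ_p$ of negative valuation.

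The Newton polygon of $H$ lies above its Hodge polygon and has integral break points. So the part of slope less than one has rank $h$ and slope $1-1/h$, and it is a simple isocrystal. Its endomorphisms form a division algebra. Therefore the $h$ eigenvalues of negative valuation are conjugate over $\IQ_p$. It follows that only one irreducible factor $Q$ occurs, that $v$ is unique, and that $h=e\,[E_v:\IQ_p]$. Finally, $\pi\neq\pm1$ has absolute value one under every embedding, so $E$ is a CM field.
\end{proof}

Note that $\bar v\ne v$, and that $\pi$ is a unit at all finite places other than $v$ and $\bar v$. We have $2r=e\,[E:\IQ]$. So if $r$ is prime, then $e=1$ or $e=r$. In the second case $E$ is imaginary quadratic, $p$ splits in $E$, and $h=r$.

\subsection{Multiplicative Relations}
Write the distinct eigenvalues of $F$ on $T$ as $\alpha_1^{\pm1},\dots,\alpha_s^{\pm1}$, where $s=r/e$. Put
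\[
R=\Bigl\{a\in\IZ^s:\ \prod\alpha_i^{a_i}=1\Bigr\}.
\]
By Set-up~\ref{setup}, this is a saturated subgroup of $\IZ^s$.

\begin{theorem}\label{thm: relations}
Assume that $r$ is an odd prime and $R\ne0$. Then $e=1$ and, after replacing some of the $\alpha_i$ by their inverses, $R=\IZ\cdot(1,\dots,1)$. Moreover, $h$ is even and $\delta$ is not a square in $\IQ_p$.
\end{theorem}

\begin{proof}
If $e=r$, then $s=1$ and $R=0$, because $\alpha_1$ is not a root of unity. So $e=1$ and $s=r$.

The Galois group $G$ of $Q$ acts faithfully on $\IZ^r$ by signed permutations, and it preserves $R$. It is transitive on the $2r$ roots, so it contains an element $g$ of order $r$. As $r$ is an odd prime, $g$ maps to an $r$-cycle in the symmetric group. After inverting some of the $\alpha_i$, we may assume that $g$ permutes the standard basis cyclically.

Put $w=(1,\dots,1)$. Then $\IQ^r=\IQ w\oplus w^\perp$ is a sum of two non-isomorphic irreducible rational representations of $\langle g\rangle$. If $R_\IQ$ contained $w^\perp$, saturation would give $\alpha_1=\alpha_2$. Hence $R=\IZ w$.

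The group $G$ therefore preserves $\{\pm w\}$, and complex conjugation acts as $-1$. So the stabilizer of $w$ has index two, and its fixed field $K=\IQ(\sqrt D)$ is imaginary quadratic. An element fixing $\alpha_1$ cannot send $w$ to $-w$. Thus $K\subset E=\IQ(\alpha_1)$, the conjugates of $\pi=\alpha_1$ over $K$ are $\alpha_1,\dots,\alpha_r$, and $\mathrm N_{E/K}(\pi)=1$.

Suppose that $p$ splits in $K$. Then $v$ and $\bar v$ lie over different primes of $K$, and $\mathrm N_{E/K}(\pi)$ has negative valuation at the prime below $v$. This is a contradiction. So $K\otimes\IQ_p$ is a quadratic field extension of $\IQ_p$ contained in $E_v$. Hence $D$ is not a square in $\IQ_p$, and $h=[E_v:\IQ_p]$ is even.

It remains to compare $D$ with $\delta$. The space $T$ is free of rank one over $E\otimes\IQ_\ell$, and hence free of rank $r$ over $K\otimes\IQ_\ell$. Since $F$ is an isometry, taking adjoints for $b$ induces complex conjugation on $E$. So $b|_T$ is the trace of a hermitian form of rank $r$ over $K\otimes\IQ_\ell$. Diagonalizing this form gives $\det T\equiv(-D)^r\equiv-D$ modulo squares.

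On the other hand, (P1) gives $\det T\equiv(2n-2)\det\NS(X_k)=-\delta$. Neither $D$ nor $\delta$ depends on $\ell$. So $D/\delta$ is a square in $\IQ_\ell$ for every $\ell\ne p$, and therefore in $\IQ$.
\end{proof}

\section{Motivic Endomorphisms}

We view $\End(T)$ as a subspace of $\End(V)$ by extending by zero on $N$.

\begin{theorem}\label{thm: end}
In Set-up~\ref{setup}, assume that $e=1$ or $e=r$. Then $F$ is semisimple on $V$, and every element of $\End_F(T)$ is algebraic.
\end{theorem}

If $e=1$, the eigenvalues of $F$ on $T$ are simple and different from $1$. Then every element of $\End_F(T)$ is a polynomial in $F$, and $F$ is induced by $q^{-1}$ times the graph of Frobenius. So in the next two subsections we assume $e=r$, and hence $h=r$.

\subsection{Kuga--Satake Construction}
The break points of the Newton polygon of $H$ are $(r,r-1)$ and $(23-r,22-r)$. Both lie on the Hodge polygon. By the Newton--Hodge decomposition \cite[Thm~1.6.1]{Katz},
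\begin{equation}\label{eqn: NH}
H=H_-\oplus H_1\oplus H_+,
\end{equation}
where the summands have slopes $1-1/r$, $1$, $1+1/r$ and ranks $r$, $\rho$, $r$. The Hodge slopes of $H_1$ all equal $1$, and those of $H_+$ are $(1,\dots,1,2)$.

For reasons of slope, $H_\pm$ are isotropic and orthogonal to $H_1$. Thus $H_+$ is dual to $H_-$, and $H_1$ is self-dual. By Mazur's theorem, the Hodge line $\Fil^2\subset H/pH$ is the image of $\varphi^{-1}(p^2H)$. So it lies in $H_+/pH_+$, and every endomorphism of the crystal $H$ preserves it.

\begin{lemma}\label{lem: polarization}
There is a primitive ample class $\xi\in\NS(X_k)$ with $p\nmid b(\xi,\xi)$.
\end{lemma}

\begin{proof}
We have $H_1=H^{\varphi=p}\otimes_{\IZ_p}W$. By (P2) and a comparison of ranks, $H^{\varphi=p}=\NS(X_k)\otimes\IZ_p$. So this lattice is self-dual. Since $p$ is odd, $\NS(X_k)$ contains a class whose square is prime to $p$. Add $p$ times a sufficiently ample class, and take the primitive generator of the resulting ray.
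\end{proof}

Fix such a $\xi$. The primitive lattice $L\subset\Lambda_n$ of $(X_k,\xi)$ is then self-dual at $p$. Let $\widetilde{\mathcal S}\to\mathcal S$ be the canonical integral models of the spinor and orthogonal Shimura varieties of $L$, at a sufficiently small level away from $p$. The universal abelian scheme over $\widetilde{\mathcal S}$ has quadratic subspaces $\bL_*\subset\End(\HH^1_*)$ for $*=B,\ell,\cris$. We need three known results.

\begin{enumerate}[label=\upshape(KS\arabic*)]
\item \cite[\S3]{Y2} The mixed characteristic moduli space of $(X_k,\xi)$, with suitable orientation and level structure, has an \'etale period morphism to $\mathcal S$. It identifies the primitive part of $\HH^2_*(1)$ with $\bL_*$, isometrically up to sign and compatibly with the comparison isomorphisms. The Betti identification respects Hodge structures.
\end{enumerate}
Let $x\in\widetilde{\mathcal S}(k)$ lie over the period point of $X_k$, and let $A$ be the abelian variety at $x$. Enlarge $\IF_q$ so that all these data, and all endomorphisms of $A$, are defined over it.
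\begin{enumerate}[label=\upshape(KS\arabic*),resume]
\item \cite[\S\S4--5]{MP} Liftings of $x$ over $W$ correspond to isotropic lines in $\bL_\cris$ which lift the Hodge line. The Hodge filtration on $\HH^1_\cris(A/W)$ of such a lifting is the kernel of a generator of the line.
\item \cite[Cor.~2.3.2]{Kisin} Let $I$ be the $\IQ$-group of self-quasi-isogenies of $A$ which preserve its CSpin-structure. Then $I\otimes\IQ_\ell$ is the centralizer of Frobenius in $\mathrm{CSpin}(\bL_\ell)$. Likewise, $I\otimes\IQ_p$ is the automorphism group of the isocrystal of $A$ over $\IF_q$ with its CSpin-structure.
\end{enumerate}

Frobenius is semisimple on $\HH^1_\ell(A)$, so it is semisimple on $V$ by (KS1). The same argument applies in crystalline cohomology.

The Lie algebra $\Lie I\subset\End(A)\otimes\IQ$ acts on $\bL_*$ by commutators. We let it act on $\HH^2_*(X_k)$ through (KS1), and by zero on $\xi$.

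\subsection{Lifting Endomorphisms}

\begin{lemma}\label{lem: open set}
There is a nonempty open subset $\mathcal U\subset\Lie I\otimes\IQ_p$ such that each $y\in\mathcal U$ preserves an isotropic line in $\bL_\cris$ which lifts the Hodge line.
\end{lemma}

\begin{proof}
The crystal $(H_+,\varphi/p)$ is the Dieudonn\'e module of a $p$-divisible group of height $r$ and slope $1/r$. Such a group is unique up to isomorphism over $k$. So $H_+$ has a basis $f_1,\dots,f_r$ with
\[
(\varphi/p)f_i=f_{i+1}\quad(i<r),\qquad(\varphi/p)f_r=pf_1.
\]
Choose $a\in W(\IF_{p^r})$ whose reduction generates $\IF_{p^r}$. Define $y_0$ on $H_+$ by $y_0f_i=\sigma^i(a)f_i$. Extend it to (\ref{eqn: NH}) by zero on $H_1$ and by minus its transpose on $H_-$. Then $y_0$ is a skew endomorphism of the crystal $H$ which kills $\xi$, and its eigenvalues on $H_+/pH_+$ are distinct.

Write $q=p^\nu$. The linear Frobenius of $X$ is semisimple and $p$ splits in $E$, so it acts on each summand of (\ref{eqn: NH}) by a scalar in $\IQ_p$. Thus $y_0$ commutes with it, as well as with $\varphi^\nu$. It follows that $y_0$ descends to the isocrystal over $\IF_q$. By (KS3), $y_0$ is induced by an element of $\Lie I\otimes\IQ_p$.

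Let $\mathcal U$ be the set of elements whose action preserves $H$ and is congruent to $y_0$ modulo $p$. It is open and nonempty. Any $y\in\mathcal U$ preserves $H_+$, and by Hensel's lemma it is diagonalizable there. The Hodge line is an eigenline of its reduction, so it lifts to an eigenline of $y$ in $H_+$. This line is isotropic and orthogonal to $\xi$, because $H_+$ is.
\end{proof}

\begin{lemma}\label{lem: algebraic}
Every $y\in\mathcal U\cap\Lie I$ acts on $V$ by an algebraic endomorphism.
\end{lemma}

\begin{proof}
Let $z$ generate a line given by Lem.~\ref{lem: open set}, so that $[y,z]=cz$ for some scalar $c$. By (KS2), this line defines a lifting $x_W$ of $x$, with abelian scheme $A_W$. By the \'etaleness in (KS1), it also defines a polarized lifting $X_W$ of $X_k$.

If $zw=0$, then $zyw=yzw-czw=0$. So $y$ preserves the Hodge filtration $\ker z$ of $A_W$. By Grothendieck--Messing theory and the Serre--Tate theorem, a nonzero multiple of $y$ lifts to $A_W$.

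Choose an embedding $W\hookrightarrow\IC$. The commutator with $y$ is now an endomorphism of the rational Hodge structure $\End(\HH^1_B(A_\IC))$. It preserves $\bL_B\otimes\IQ$ and is skew on it, since both properties can be checked $\ell$-adically. We obtain a skew Hodge endomorphism $y_B$ of $\HH^2(X_\IC,\IQ)$ which specializes to the action of $y$ on $V$.

Choose $t\in\IQ^\times$ such that $1\pm ty_B$ are invertible. Then
\[
g=(1+ty_B)(1-ty_B)^{-1}
\]
is a rational Hodge isometry. Markman \cite[Thm~1.1]{MarIso} proved that every rational Hodge isometry between the second cohomology groups of complex projective manifolds of $\Kn$-type is induced by an algebraic correspondence. Hence $g$ is algebraic. The endomorphism $y_B=t^{-1}(g-1)(g+1)^{-1}$ is a polynomial in $g$, so it is algebraic too. Specializing the correspondence to $X_k\times X_k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Thm~\ref{thm: end}]
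It remains to prove algebraicity when $e=r$. The set $\mathcal U\cap\Lie I$ is dense in $\mathcal U$, so it spans $\Lie I$. By Lem.~\ref{lem: algebraic} and (KS3), every skew element of $\End_F(T)$ is algebraic.

Over $\bar\IQ_\ell$, the space $T$ is the sum of two mutually dual isotropic eigenspaces $T^+$ and $T^-$. The skew elements of $\End(T^+)\times\End(T^-)$ are the pairs $(y,-y^{\mathrm t})$. They include $\epsilon=(1,-1)$, and $(\epsilon^2\pm\epsilon)/2$ are the two projectors. So they generate $\End(T^+)\times\End(T^-)$ as an algebra. Since algebraic endomorphisms are closed under composition, the theorem follows.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Thm~\ref{thm: precise}]
We may place ourselves in Set-up~\ref{setup}. Since $r$ is prime, Thm~\ref{thm: end} applies. The correspondences in Thm~\ref{thm: generation} are built from finitely many cycles, so we may also assume that they commute with $F$. Then $F$ is semisimple on $\HH^{2i}(X_k^m,\IQ_\ell(i))$, and its invariants there are spanned by algebraic images of the spaces $(V^{\otimes j})^F$ with $j\le i$. It suffices to study these spaces.

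The space $N$ is algebraic. So is $(T\otimes T)^F$, because it equals $(\End_F(T)\otimes1)\,b^\vee$. Extend scalars to $\bar\IQ_\ell$. Then $(V^{\otimes j})^F$ is spanned by pure tensors $\tau$ of eigenvectors whose eigenvalues have product $1$. For such a tensor, let $a_i$ be the number of factors with eigenvalue $\alpha_i$ minus the number with eigenvalue $\alpha_i^{-1}$. Then
\[
a(\tau):=(a_i)\in R,\qquad \sum|a_i|\le j.
\]
If $a(\tau)=0$, then up to a permutation of its factors $\tau$ is a tensor product of elements of $N$ and of $(T\otimes T)^F$. Hence it is algebraic.

(a) By Thm~\ref{thm: relations}, a nonzero element of $R$ has $\sum|a_i|\ge r$. So $a(\tau)=0$ whenever $j<r$. This proves the Tate conjecture in codimension less than $r$. Hard Lefschetz gives it in dimension less than $r$.

(c) An invariant tensor in $T^{\otimes r}$ has $\sum a_i\equiv r\equiv1\pmod2$, so $a(\tau)\ne0$. Thus $\Omega=0$ if $R=0$. By Thm~\ref{thm: relations}, this is the case when $h$ is odd or $\delta$ is a square in $\IQ_p$. If $R\ne0$, then $e=1$ and $R=\IZ\cdot(1,\dots,1)$. Let $w_i^\pm$ span the eigenline for $\alpha_i^{\pm1}$. Then $\Omega\otimes\bar\IQ_\ell$ has the basis
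\[
\omega^+=w_1^+\wedge\dots\wedge w_r^+,\qquad\omega^-=w_1^-\wedge\dots\wedge w_r^-.
\]

(b) The condition is clearly necessary, and if $R=0$ we have already shown that every $\tau$ is algebraic. Suppose that $R\ne0$ and that $\Omega$ is algebraic. The projector onto each eigenline in $T$ is a polynomial in $F$. Applying these projectors to the factors of $\omega^\pm$ shows that $w_1^\pm\otimes\dots\otimes w_r^\pm$ are algebraic. Up to a scalar and a permutation of its factors, every $\tau$ is the product of copies of one of these two tensors with a tensor for which $a=0$. Hence every $\tau$ is algebraic.
\end{proof}

\begin{proof}[Proof of Thm~\ref{thm: main}]
Here $r=11$ and $\delta=-4(n-1)d$. Part (a) is Thm~\ref{thm: precise}(a), since a cycle on a variety of dimension at most $20$ has dimension or codimension at most $10$. Part (b) follows from Thm~\ref{thm: precise}(b) and (c).
\end{proof}

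\begin{remark}\label{rmk: ordinary}
The same proof gives the Tate conjecture for all powers of an ordinary $X$ of any Picard number, by Zarhin's argument. Indeed, if $h=1$, then $e=1$ by Lem.~\ref{lem: charpoly}. For each $i$ there is then an embedding $\bar\IQ\hookrightarrow\bar\IQ_p$ under which $\alpha_i^{\pm1}$ are the only eigenvalues that are not units. So $R=0$.
\end{remark}

\end{document}
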